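\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}
\numberwithin{equation}{section}
\newcommand{\tm}{t_{\max}}

\begin{document}

\title{On a short proof of blow-up criteria\\ with Poincar\'{e}-type compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Matsue's theorem that a solution of an asymptotically quasi-homogeneous differential equation which tends to a hyperbolic equilibrium at infinity blows up, at the rate predicted by scaling.
The idea is to stay in the original time variable and apply the mean value theorem to a negative power of the size of the solution.
No linearizing conjugacy, invariant manifold theorem or decay estimate is used.
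The constants are explicit, and an invertible Jacobian matrix can replace hyperbolicity.
The same argument handles periodic orbits at infinity.
There the original asymptotic formulas need a correction, as two planar examples demonstrate.
\end{abstract}

\section{Introduction}

Given an unbounded solution of a differential equation, one wants to know whether it reaches infinity in finite time, and how fast it grows.
Compactification translates these questions into bounded dynamics.
Infinity becomes a boundary, called the {\em horizon}, and the vector field extends to it after a change of time $t\mapsto\tau$.
The blow-up time is sent to $\tau=\infty$, so information about $t$ has to be recovered afterwards.

Elias and Gingold \cite{EG} did this for stable, non-resonant equilibria at infinity of polynomial systems.
Matsue \cite[Theorems 4.1 and 4.4]{M18} treated asymptotically quasi-homogeneous vector fields, and arbitrary hyperbolic equilibria and periodic orbits on the horizon.
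His proof linearizes the flow by the Hartman--Grobman theorem and reads decay rates in $\tau$ from Jordan or Floquet normal forms.
It then carries these rates back through the conjugacy, integrates $dt/d\tau$, and inverts the resulting asymptotic relation.
A later approach \cite[Section 4]{M23} covers more general invariant sets.
It starts from exponential shadowing, supplied by stable foliations, and obtains the rate up to a sub-power factor under an additional decay condition.
For exactly homogeneous fields singular at the origin, Drivas and Mailybaev \cite[Proposition 1]{DM} integrate the radial equation in rescaled time, assuming a sign for its averaged coefficient.

Our purpose is to show that no asymptotic analysis in $\tau$ is needed.
Let $\kappa$ be the size of the solution, $x$ its compactified position, and $k+1$ the order of the vector field.
In the {\em original} time,
\[
\frac{d}{dt}\,\kappa^{-k}=-kG(x),
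\]
where $G$ is continuous up to the horizon.
Suppose that $x$ tends to an equilibrium $x_*$ there.
Then $\kappa^{-k}$ tends to zero with limiting slope $-kG(x_*)$.
This slope is nonzero, because a multiple of $G(x_*)$ is an eigenvalue at $x_*$.
Finite-time blow-up and its exact rate now follow together from the mean value theorem.
For a periodic orbit, we first multiply $\kappa^{-k}$ by a weight which makes the limiting slope constant.

The ingredients have precedents.
Differentiating a negative power is the classical way to solve $y'=y^{k+1}$ and to prove Leray-type bounds (e.g., \cite[Lemma B.1]{BR}).
The relation between $G(x_*)$ and the eigenvalue transverse to the horizon appears, for parabolic compactifications, in \cite{KMOT}.
The scalar equation (\ref{eq-psi}) for our weight appears in \cite[Section 3.2]{M26}, where it links periodic orbits on the horizon to self-similar profiles; the blow-up theorem itself is quoted there from \cite{M18}.
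Our contribution is to observe that these ingredients prove the blow-up theorems directly.

The stationary theorem is proved in full, under weaker hypotheses.
The two asymptotic formulas of the periodic theorem are false if $\sim$ means, as it does in \cite{M18}, that a ratio has a nonzero limit.
We prove finite-time blow-up with the same exponents and with corrected formulas, again under weaker hypotheses.

Sections \ref{sec-cpt} and \ref{sec-dyn} fix the setting and derive the identities we use.
Section \ref{sec-blowup} contains the proofs.
Section \ref{sec-demo} shows that the corrections in the periodic case are necessary.

\section{Compactifications}
\label{sec-cpt}

The setting is that of \cite{M18}.

\subsection{Quasi-homogeneous vector fields}

Fix $k>0$ and nonnegative integers $\alpha_1,\dots,\alpha_n$, not all zero. For $R>0$ write
\[
I_\alpha=\{i\mid\alpha_i>0\},\qquad \Lambda={\rm diag}(\alpha_1,\dots,\alpha_n),\qquad R^{\Lambda}x=(R^{\alpha_1}x_1,\dots,R^{\alpha_n}x_n).
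\]
Let $U\subset\mathbb{R}^n$ be an open set in which the coordinates indexed by $I_\alpha$ are unrestricted, and let $f:U\to\mathbb{R}^n$ be $C^1$. We study
\begin{equation}
\label{eq-ode}
y'=f(y),\qquad {}'=\frac{d}{dt}.
\end{equation}

\begin{dfn}[Asymptotic quasi-homogeneity]\rm
The field $f$ is {\em asymptotically quasi-homogeneous of type $\alpha$ and order $k+1$} if there is a continuous field $f_{\alpha,k}$ on $U$ with $f_{\alpha,k}(R^\Lambda x)=R^kR^\Lambda f_{\alpha,k}(x)$ for $R>0$, such that
\begin{equation}
\label{eq-aqh}
R^{-k}R^{-\Lambda}f(R^\Lambda x)\to f_{\alpha,k}(x)\quad\text{as }R\to\infty,
\end{equation}
uniformly on $U_1=\{x\in U\mid\sum_{i\in I_\alpha}x_i^2=1\}$.
\end{dfn}

We assume this throughout.
For $x=\rho^\Lambda\xi$ with $\xi\in U_1$ and $\rho>0$, the error in (\ref{eq-aqh}) at $(R,x)$ is $\rho^k\rho^\Lambda$ times the error at $(R\rho,\xi)$.
Hence (\ref{eq-aqh}) holds locally uniformly on $\{x\in U\mid\Lambda x\ne0\}$.

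\subsection{Quasi-Poincar\'{e} compactifications}

For $i\in I_\alpha$, choose $a_i\ge1$ and positive integers $\beta_i$ such that $\alpha_i\beta_i=c$ is independent of $i$.

\begin{dfn}[Quasi-Poincar\'{e} compactification]\rm
Put
\[
p(y)=\Big(\sum_{i\in I_\alpha}a_iy_i^{2\beta_i}\Big)^{1/2c},\qquad
\kappa=\big(1+p(y)^{2c}\big)^{1/2c},\qquad
x=T_{qP}(y)=\kappa^{-\Lambda}y .
\]
\end{dfn}

Let $w$ be the polynomial $w(x)=1-p(x)^{2c}$. Since $p(R^\Lambda x)=Rp(x)$, we have
\begin{equation}
\label{eq-back}
y_i=\kappa^{\alpha_i}x_i,\qquad p(y)=\kappa\,p(x),\qquad w(x)=\kappa^{-2c}.
\end{equation}
Thus $T_{qP}$ is a diffeomorphism of $U$ onto $\mathcal{D}=\{x\in U\mid w>0\}$.
The {\em horizon} is $\mathcal{E}=\{x\in U\mid w=0\}$, and we write $\overline{\mathcal{D}}=\mathcal{D}\cup\mathcal{E}$.
Euler's identity
\begin{equation}
\label{eq-euler}
\nabla w\cdot\Lambda x=-2c\,(1-w)
\end{equation}
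shows that $\nabla w\neq0$ on $\mathcal{E}$.
Derivatives at points of $\mathcal{E}$ are taken within $\overline{\mathcal{D}}$.

\section{Dynamics at infinity}
\label{sec-dyn}

Put $\tilde f(x)=\kappa^{-k}\kappa^{-\Lambda}f(\kappa^\Lambda x)$ on $\mathcal{D}$ and $\tilde f=f_{\alpha,k}$ on $\mathcal{E}$.
By (\ref{eq-aqh}), $\tilde f$ is continuous on $\overline{\mathcal{D}}$. Hence so are
\[
G(x)=\sum_{j\in I_\alpha}\frac{a_j}{\alpha_j}x_j^{2\beta_j-1}\tilde f_j(x)=-\frac{1}{2c}\nabla w\cdot\tilde f
\qquad\text{and}\qquad
g(x)=\tilde f(x)-G(x)\Lambda x .
\]
Differentiating $\kappa^{2c}=1+\sum a_jy_j^{2\beta_j}$ and then $x=\kappa^{-\Lambda}y$ along (\ref{eq-ode}) gives
\begin{equation}
\label{eq-kappa}
\kappa'=\kappa^{k+1}G(x),\qquad x'=\kappa^kg(x).
\end{equation}
In the time $\tau$ defined by $d\tau=\kappa^k\,dt$ we therefore have $\dot x=g(x)$, where $\dot{}=d/d\tau$.
This $g$ is the {\em desingularized vector field} of \cite{M18}.
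Its definition and (\ref{eq-euler}) give
\begin{equation}
\label{eq-w}
\nabla w\cdot g=-2c\,G\,w\quad\text{on }\overline{\mathcal{D}}.
\end{equation}

For a compact invariant set $K\subset\mathcal{E}$, an orbit $x(\tau)$ lies on $W^s(K)$ if ${\rm dist}(x(\tau),K)\to0$ as $\tau\to\infty$.
Suppose that such an orbit is the image under $T_{qP}$ of a solution $y(t)$ with maximal existence time $\tm\le\infty$.
Then $\kappa\to\infty$, so $y$ cannot be continued beyond $\lim_{\tau\to\infty}t(\tau)$.
Thus $\tau\to\infty$ is the same as $t\to\tm$, and limits along solutions are taken in this sense.

\section{Blow-up solutions and their rates}
\label{sec-blowup}

Both theorems rest on the following fact from calculus.

\begin{lem}
\label{lem-mvt}
Let $u$ be a real differentiable function on $[t_0,\tm)$, where $\tm\le\infty$.
If $u\to0$ and $u'\to-L\neq0$ as $t\to\tm$, then $\tm<\infty$ and $u(t)/(\tm-t)\to L$.
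\end{lem}

\begin{proof}
If $\tm=\infty$, then $u(t+1)-u(t)$ tends both to $0$ and, by the mean value theorem, to $-L$.
So $\tm<\infty$.
Setting $u(\tm)=0$, the same theorem gives $u(t)/(\tm-t)=-u'(\xi)$ for some $\xi\in(t,\tm)$.
\end{proof}

\subsection{Stationary blow-up}

Theorem 4.1 of \cite{M18} is the case of the next result in which $g$ is $C^1$ and $x_*$ is hyperbolic.

\begin{thm}[Stationary blow-up]
\label{thm-stationary}
Let $x_*\in\mathcal{E}$ be an equilibrium of $g$ at which $g$ is differentiable and $Jg(x_*)$ is invertible.
Let $y(t)$ be a solution of (\ref{eq-ode}) whose image $x=T_{qP}(y)$ lies on $W^s(x_*)$.
Then $\tm<\infty$, the number $G_*=G(x_*)$ is positive, and for every $i$,
\[
(\tm-t)^{1/k}p(y(t))\to(kG_*)^{-1/k},\qquad
(\tm-t)^{\alpha_i/k}y_i(t)\to(kG_*)^{-\alpha_i/k}(x_*)_i .
\]
In particular, $p(y(t))\sim(\tm-t)^{-1/k}$, and $y_i(t)\sim(\tm-t)^{-\alpha_i/k}$ if $(x_*)_i\ne0$.
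\end{thm}

\begin{proof}
Take $v$ with $\nabla w(x_*)\cdot v>0$.
Evaluate (\ref{eq-w}) at $x_*+\varepsilon v\in\mathcal{D}$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$.
Since $g$ and $w$ vanish at $x_*$,
\[
\nabla w(x_*)\cdot Jg(x_*)v=-2cG_*\,\nabla w(x_*)\cdot v .
\]
Such vectors $v$ span $\mathbb{R}^n$, so $-2cG_*$ is an eigenvalue of $Jg(x_*)^T$. Hence $G_*\neq0$.

Now let $u=\kappa^{-k}$.
Then $u\to0$, and $u'=-kG(x)\to-kG_*$ by (\ref{eq-kappa}).
Lemma \ref{lem-mvt} gives $\tm<\infty$ and
\[
\frac{\kappa^{-k}}{\tm-t}\to kG_* .
\]
The left side is positive, so $G_*>0$.
The stated limits follow from (\ref{eq-back}), since $x\to x_*$ and $p(x_*)=1$.
\end{proof}

\begin{rem}[The exact condition]\rm
The second paragraph of the proof needs only $G_*\ne0$.
As $g(x_*)=0$ reads $f_{\alpha,k}(x_*)=G_*\Lambda x_*$, this says that $f_{\alpha,k}(x_*)\neq0$.
Under that condition the conclusion holds with no differentiability of $g$ at all.
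If instead $f_{\alpha,k}(x_*)=0$, then $u'\to0$, so either $\tm=\infty$ or $(\tm-t)^{1/k}p(y(t))\to\infty$.
\end{rem}

\subsection{Periodic blow-up}

Suppose now that $g$ is $C^1$ near a periodic orbit $\gamma=\{\gamma(\tau)\}\subset\mathcal{E}$ of minimal period $T>0$.
Let $\varphi^\tau$ be the flow of $g$, and let $P$ be the Poincar\'{e} map of a transversal section $\Delta$ at $x_*=\gamma(0)$.
Write $\bar G=T^{-1}\int_0^TG(\gamma(\tau))\,d\tau$.
The role of the constant $1/(kG_*)$ will be taken by a periodic solution of
\begin{equation}
\label{eq-psi}
\dot\psi=kG(\gamma(\tau))\,\psi-1 .
\end{equation}

\begin{thm}[Periodic blow-up]
\label{thm-periodic}
Assume that $1$ is not an eigenvalue of $JP(x_*)$, as is the case if $\gamma$ is hyperbolic.
Let $y(t)$ be a solution of (\ref{eq-ode}) whose image $x=T_{qP}(y)$ lies on $W^s(\gamma)$.
Then $\tm<\infty$, $\bar G>0$, and (\ref{eq-psi}) has a unique $T$-periodic solution $\psi$, which is positive.
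If $\Psi$ is any $C^1$ function on $\mathbb{R}^n$ with $\Psi(\gamma(\tau))=\psi(\tau)$, then
\begin{align}
\label{eq-per-p}
p(y(t))&=\big(\Psi(x(\tau))^{1/k}+o(1)\big)\,(\tm-t)^{-1/k},\\
\label{eq-per-y}
y_i(t)&=\big(\Psi(x(\tau))^{\alpha_i/k}+o(1)\big)\,(\tm-t)^{-\alpha_i/k}\,x_i(\tau),\\
\label{eq-per-tau}
\tau&=-\big(c'+o(1)\big)\ln(\tm-t),\qquad c'=1/(k\bar G).
\end{align}
In particular, $(\tm-t)^{1/k}p(y(t))$ eventually stays between two positive constants.
It converges if and only if $G$ is constant on $\gamma$.
\end{thm}

\begin{proof}
{\em Step 1: $\bar G\neq0$.}
Let $z\in\Delta\cap\overline{\mathcal{D}}$ be near $x_*$, with return time $T(z)$. By (\ref{eq-w}),
\[
w(P(z))=w(z)\exp\Big(-2c\int_0^{T(z)}G(\varphi^sz)\,ds\Big).
\]
The vector $\nabla w(x_*)$ is orthogonal to $g(x_*)$, hence not orthogonal to $T_{x_*}\Delta$.
The exponential factor is continuous and $w(x_*)=0$.
Differentiating along curves in $\Delta$ which enter $\mathcal{D}$ from $x_*$, we get as before
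\[
\nabla w(x_*)\cdot JP(x_*)v=e^{-2cT\bar G}\,\nabla w(x_*)\cdot v\qquad(v\in T_{x_*}\Delta).
\]
So $e^{-2cT\bar G}$ is an eigenvalue of $JP(x_*)$, and $\bar G\ne0$.

{\em Step 2: blow-up and its rate.}
The time-$T$ map of (\ref{eq-psi}) is affine with slope $e^{kT\bar G}\neq1$, so there is a unique $T$-periodic solution $\psi$.
It has no zero, since $\dot\psi=-1$ at every zero and a periodic function cannot cross zero only downwards.
A $C^1$ extension $\Psi$ exists: locally some coordinate $x_j$ parametrizes $\gamma$, so we can write $\psi$ as a function of $x_j$ and patch by a partition of unity.
By (\ref{eq-psi}), the continuous function $\nabla\Psi\cdot g-kG\Psi$ equals $-1$ on $\gamma$.

Let $u=\Psi(x)\kappa^{-k}$. Then $u\to0$, and by (\ref{eq-kappa}),
\[
u'=(\nabla\Psi\cdot g-kG\Psi)(x)\to-1 .
\]
Lemma \ref{lem-mvt} gives $\tm<\infty$ and
\begin{equation}
\label{eq-clock}
\frac{\Psi(x)\,\kappa^{-k}}{\tm-t}\to1 .
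\end{equation}
Hence the constant sign of $\psi$ is positive, and (\ref{eq-back}) gives (\ref{eq-per-p}) and (\ref{eq-per-y}).
Integrating $\dot\psi/\psi=kG(\gamma)-1/\psi$ over a period shows that
\begin{equation}
\label{eq-period}
kT\bar G=\int_0^T\frac{d\tau}{\psi(\tau)}>0 .
\end{equation}
The $\omega$-limit set of $x$ is a nonempty invariant subset of $\gamma$, so it is all of $\gamma$.
Thus $\Psi(x)$ converges exactly when $\psi$ is constant.
By (\ref{eq-psi}) and uniqueness, this happens exactly when $G$ is constant on $\gamma$.

{\em Step 3: the two times.}
We have $d(\ln\kappa)/d\tau=G(x)$, which is bounded along the orbit.
The function $z\mapsto\int_0^TG(\varphi^sz)\,ds$ is continuous and equals $T\bar G$ on $\gamma$.
Hence $\ln\kappa(\tau+T)-\ln\kappa(\tau)\to T\bar G$, and so $\ln\kappa=(\bar G+o(1))\tau$.
By (\ref{eq-clock}), $k\ln\kappa=-\ln(\tm-t)+O(1)$. This proves (\ref{eq-per-tau}).
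\end{proof}

With slightly more regularity, the profile is periodic in $\ln(\tm-t)$.
Only for this supplement do we use a result of hyperbolic theory, the {\em in-phase property} \cite{HPS,Rob}.
It states that if $\gamma$ is a hyperbolic periodic orbit of a $C^1$ vector field and $x(\tau)$ lies on $W^s(\gamma)$, then $|x(\tau)-\gamma(\tau+\tau_0)|\le Ce^{-\lambda\tau}$ for all $\tau\ge0$, with some $\tau_0\in\mathbb{R}$ and $C,\lambda>0$.
We apply it to a $C^1$ extension of $g$ across $\mathcal{E}$.

\begin{cor}[Log-periodic profile]
\label{cor-profile}
In Theorem \ref{thm-periodic}, suppose that $\gamma$ is hyperbolic and $G$ is H\"{o}lder continuous near $\gamma$.
Then there is a continuous function $Y:\mathbb{R}\to\mathbb{R}^n$ of period $kT\bar G$ such that
\[
(\tm-t)^{\alpha_i/k}y_i(t)=Y_i(-\ln(\tm-t))+o(1)\qquad(i=1,\dots,n).
\]
\end{cor}

\begin{proof}
Shift the parameter of $\gamma$ so that $\tau_0=0$.
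Then $G(x(\tau))-G(\gamma(\tau))$ is integrable on $[0,\infty)$, and
\[
\frac{d}{d\tau}(k\ln\kappa-\ln\psi)=\frac1\psi+k\big(G(x)-G(\gamma)\big).
\]
Put $S(\tau)=\int_0^\tau ds/\psi(s)$.
By (\ref{eq-clock}), $-\ln(\tm-t)=S(\tau)+C_0+o(1)$ for a constant $C_0$.
Define $Y$ by $Y_i(S(\tau)+C_0)=\psi(\tau)^{\alpha_i/k}\gamma_i(\tau)$.
It is continuous and, by (\ref{eq-period}), has period $kT\bar G$.
It is therefore uniformly continuous, and (\ref{eq-per-y}) gives the claim.
\end{proof}

The H\"{o}lder condition always holds for polynomial $f$, since $\tilde f$ is then a sum of polynomials in $x$ multiplied by nonnegative powers of $w$.

\section{Demonstrations}
\label{sec-demo}

Theorem 4.4 of \cite{M18} asserts that, for hyperbolic $\gamma$ and $g\in C^1(\overline{\mathcal{D}})$,
\begin{equation}
\label{eq-literal}
p(y(t))\sim(\tm-t)^{-1/k},\qquad y_i(t)\sim(\tm-t)^{-\alpha_i/k}x_i(-c'\ln(\tm-t)),
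\end{equation}
the latter when $(x_*)_i\ne0$.
Compared with Theorem \ref{thm-periodic}, this omits the weight $\Psi$ and the $o(1)$ in (\ref{eq-per-tau}).
We show that neither can be omitted.

Take $n=2$, $\alpha=(1,1)$, $a_1=a_2=c=1$, $k=2$, and
\[
f(y)=Q(y)\,y+|y|^2y^\perp,\qquad y^\perp=(-y_2,y_1).
\]
In polar coordinates, $r'=Qr$ and $\theta'=r^2$, while $p(y)=r$ and $w=1/(1+r^2)$.
With $\tilde Q=wQ(y)$ we find
\[
G=|x|^2\tilde Q,\qquad g=w\tilde Q\,x+|x|^2x^\perp,\qquad\dot\theta=1-w .
\]
The horizon is a periodic orbit of period $2\pi$, and by Step 1 above its multiplier is $e^{-4\pi\bar G}$.
In both examples $r$ is nondecreasing, so $\theta\to\infty$ for every nonzero solution.
The equation $d(\ln r)/d\theta=Q/r^2$ then gives $r\to\infty$, so the image of the solution lies on $W^s(\mathcal{E})$.

\begin{ex}[Oscillating amplitude]\rm
Let $Q=y_1^2$.
Then $g$ is polynomial, $G=\cos^2\theta$ on $\mathcal{E}$, and the multiplier is $e^{-2\pi}$.
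Since $G$ is not constant on $\mathcal{E}$, the quantity $(\tm-t)^{1/2}p(y(t))$ has no limit.
So the first relation in (\ref{eq-literal}) fails.
One can also check this directly.
Here $r^2=Ce^{\theta+\frac12\sin2\theta}$ and $\tm-t=\int_\theta^\infty r^{-2}d\theta$, so $(\tm-t)r^2$ is a nonconstant $\pi$-periodic function of $\theta$.
\end{ex}

\begin{ex}[Drifting phase]\rm
Let $Q=r^2\big(1+1/\ln(2+r^2)\big)$.
Then $f$ is smooth, with $f_{\alpha,k}(y)=|y|^2(y+y^\perp)$, and
\[
\tilde Q=(1-w)\Big(1+\frac{1}{\ln(1+1/w)}\Big).
\]
Since $w/\ln(1+1/w)$ is $C^1$ on $[0,1]$, the field $g$ is $C^1$ on $\overline{\mathcal{D}}$.
On $\mathcal{E}$ we have $G=1$, so the multiplier is $e^{-4\pi}$.

Put $\ell=\ln r$ and $\sigma=-\ln(\tm-t)$.
Then $d\theta/d\ell=1-1/(2\ell)+O(\ell^{-2})$, and $\sigma=2\ell+O(1)$ by (\ref{eq-per-p}).
Also $\tau=\theta+O(1)$, because $w$ decays exponentially in $\tau$.
Hence
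\[
\tau=\theta+O(1)=\tfrac12\sigma-\tfrac12\ln\sigma+O(1).
\]
The $m$-th zero of $y_1$ thus occurs at $\sigma=2\pi m+\ln m+O(1)$.
The $m$-th zero of $\sigma\mapsto x_1(c'\sigma)$ occurs at $\sigma=\pi m/c'+O(1)$.
These zero sets do not eventually coincide for any $c'>0$, so the second relation in (\ref{eq-literal}) fails.
The same drift shows that the H\"{o}lder condition cannot be removed from Corollary \ref{cor-profile}.
\end{ex}

\section{Conclusion}

Hyperbolicity enters the blow-up criteria only by ensuring that one number, $G(x_*)$ or $\bar G$, is nonzero.
After that, the mean value theorem in the original time gives the blow-up and its rate.

The argument does not depend on the particular compactification.
In a directional compactification $y=s^{-\Lambda}{\bf h}(\theta)$ of \cite{M18}, one has $dt=s^kd\tau$ and $\dot s=-G_d\,s$, with $G_d$ continuous up to $s=0$.
The proofs above then apply with $(1/s,\,s,\,1,\,G_d)$ in place of $(\kappa,\,w,\,2c,\,G)$, and with $y=\kappa^\Lambda{\bf h}(\theta)$ in place of $y=\kappa^\Lambda x$.
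The separate result of \cite{M18} on topological equivalence of compactifications is therefore not needed for the blow-up criteria.

\end{document}
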